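# The α-recursively enumerable degrees have an undecidable theory for every admissible ordinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every admissible ordinal α, the first-order theory of the α-recursively enumerable degrees is hereditarily undecidable. One transfinite-injury construction, with no infinitary requirements, handles all α at once. It produces parameters from which the degrees define a forcing relation, and the sentences forced are those true in a prescribed finite structure.

Harrington and Shelah [HarShe] proved that the recursively enumerable Turing degrees have an undecidable theory. Does the same hold for the partial order $\mathcal R_\alpha$ of α-r.e. degrees, for every admissible ordinal α? The classical proofs, including the later ones in [AmbSho] and [NSS], have infinitary requirements, and these generalize poorly. Even the minimal pair construction of Lerman and Sacks [LerSac] needs a hypothesis on α.

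Greenberg, Shore and Slaman [GSS] settled the case $\alpha=\omega_1^{\rm CK}$. Greenberg [Gre] carried codings of arithmetic to ordinals that are effectively close to ω, and showed that those codings are not available in general. Chong and Slaman [ChoSla] proved undecidability for every α, but for the structure of *all* α-degrees. As far as we know, the question for $\mathcal R_\alpha$ with α arbitrary has remained open. We answer it here.

**Main Theorem.** *There is a recursive assignment of sentences $\psi_M$ in the language $\{\le\}$ to two-counter machines $M$ such that:*

1. *If $M$ accepts, then $\psi_M$ holds in $\mathcal R_\alpha$ for every admissible α.*
2. *If $M$ rejects, then $\psi_M$ has no model.*

*Consequently, for every admissible α, the theory of $\mathcal R_\alpha$ is undecidable, as is each subset of it that contains the logically valid sentences.*

The method has parallels in the two solutions of Post's problem for supertasks by Hamkins and Lewis [HamLew]. Their positive solution is a transfinite-injury construction that cannot recognize its true stage, and so acts at stages that merely look true, with witnesses chosen outside all the computations seen so far. Their negative solution asks whether a given oracle can recognize the stage at which an approximation became correct. Similarly, our construction chooses $n$ witnesses, each beyond the computations seen on the previous one, and acts while they merely look final. We then ask of each oracle from which of the $n$ witnesses it can recognize the stage of that action. The answer assigns it a number between $1$ and $n$. An oracle may give different answers on different occasions, and forcing absorbs this ambiguity.

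Several ingredients are borrowed. The priority scheme is a dynamic form of Shore's blocking [Sho]. The replacement of witnesses resembles confirmation in the construction of contiguous degrees [LadSas]. The passing of a computation from one oracle to another is as in Lachlan's pentagon embedding [Lac]. Boolean powers are a classical route to undecidability [BurMcK], and Nies [Nie] has used Boolean algebras to prove undecidability of structures in recursion theory.

## §1 The α-recursively enumerable degrees

We recall what we need from [Sac]. Fix an admissible ordinal α, possibly ω. A set is *α-finite* if it belongs to $L_\alpha$, and *α-r.e.* if it is $\Sigma_1$ over $L_\alpha$ with parameters. We have $Y\le_\alpha W$ when the α-finite subsets of $Y$ and of its complement can be enumerated from α-finite positive and negative information about $W$. A set is *regular* if all its bounded initial segments are α-finite. We use three standard facts.

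- Every α-r.e. degree contains a regular α-r.e. set (Sacks).
- There are a limit ordinal $\alpha^*\le\alpha$ and an α-recursive injection $\pi:\alpha\to\alpha^*$ such that every α-r.e. subset of $\beta\times\beta$ is α-finite whenever $\beta<\alpha^*$.
- A partial α-recursive function is bounded on each α-finite subset of its domain. This is admissibility.

From now on, every oracle is a regular α-r.e. set equipped with an α-recursive enumeration, or a finite tuple of such sets, identified with their join. Let $W_s$ be the part of $W$ enumerated before stage $s$. We say that $W$ *changes below $y$* at stage $s$ if an ordinal less than $y$ enters it at $s$, and that it has *settled below $y$* by $s$ if $W_s\cap y=W\cap y$. To prove $Y\le_\alpha W$, it suffices to find from $y$, with oracle $W$, a stage by which $Y$ has settled below $y$.

A *speed* is a total, nondecreasing α-recursive function $p$ with $p(y)>y$. Any total α-recursive function is bounded by a speed. A *certificate set* is an α-recursive set $S$ of triples $(y,w,r)$ with $y,w<r$, such that for each $y$ there is a $w$ with $(y,w,r)\in S$ for all sufficiently large $r$.

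We say that $Y$ *follows* $W$ if there is a certificate set $S$ such that

$$(y,w,r)\in S,\quad r\le s,\quad W_s\cap w=W_r\cap w\qquad\Longrightarrow\qquad Y_s\cap y=Y_r\cap y.$$

Informally, $Y$ never moves ahead of $W$. A tuple follows $W$ if each of its members does.

**Delay Lemma 1.1.** *Suppose that $Y\le_\alpha W$.*

1. *There are a certificate set $S$ and a speed $p$ with this property: if $(y,w,r)\in S$ and $Y$ changes below $y$ at a stage $s\ge r$, then $W$ changes below $w$ during $[r,p(s))$.*
2. *The set $Y$ can be re-enumerated so as to follow $W$. This can be done simultaneously for two oracles that compute $Y$.*

**Proof:** Put $(y,w,r)$ in $S$, where $y,w<r$, if by stage $r$ the reduction has listed information below $w$, true of $W_r$, from which it infers that $y\setminus Y_r$ is disjoint from $Y$. By regularity this is a certificate set. If $Y$ changes below $y$ at $s\ge r$, then the information is false of $W$, so $W$ changes below $w$ at some stage $\ge r$. For fixed $s$, admissibility bounds the first such stages over all the relevant triples with $r\le s$. This gives $p$.

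For the second statement, delay until stage $p(s)$ each element that entered $Y$ at $s$. Use the triples $(y,w,r)$ for which some $(y,w,r_0)\in S$ has $p(r_0)<r$ and $W_{r_0}\cap w=W_r\cap w$. By stage $r$, the old $Y_{r_0}$ has been re-enumerated. By statement 1, no further element below $y$ is re-enumerated until after $W$ has changed below $w$. For two oracles, use a speed that serves both. ∎

## §2 Finite chains

A *chain structure* has universe $\{1,\dots,n\}$ and binary relations $R_0,\dots,R_m$ of the form

$$R_l(u,v)\iff v\le f_l(u),$$

where each $f_l$ is nondecreasing, $f_l(u)\ge u$, and $f_0$ is the identity.

Our two-counter machines start with empty counters. Each state either increments a counter, decrements one, branches on whether one is zero, accepts, or rejects. Decrements are guarded so that they are never applied to zero. The accepting machines and the rejecting machines are recursively inseparable, since these machines simulate Turing machines [Min].

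**Lemma 2.1.** *From $M$ one can compute a sentence $\varphi_M$ without equality, in finitely many symbols $R_l$, which is true in some chain structure if $M$ accepts and has no model if $M$ rejects.*

**Proof:** The sentence says that $R_0$ is a total preorder whose equivalence relation is a congruence, so we may pass to the quotient and use equality. Read $R_0(u,v)$ as $v\le u$. The sentence says that there are a least element and a top element, and that every element but the top has a successor. It says that for each $l$ and $u$ there is a greatest $v$ with $R_l(u,v)$, which we call $f_l(u)$.

Allot a function $f_q$ to each state $q$ and a function $g_c$ to each counter $c$. An element $u$ other than the top is *in state $q$* if $f_q(u)=u$. Counter $c$ is *zero at $u$* if no $v<u$ that increments $c$ has $g_c(v)\ge u$. The remaining clauses are these.

- Each element other than the top is in exactly one state. The least element is in the initial state, and no element rejects.
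- The successor of an element in a nonhalting state is in the state prescribed by the program.
- The function $g_c$ sends each increment of $c$ to a later decrement of $c$ or to the top. Each decrement of $c$ is the image of exactly one increment of $c$.

In any model, if $u$ has finitely many predecessors, then the number of increments $v<u$ of $c$ with $g_c(v)\ge u$ is the number of increments before $u$ minus the number of decrements before $u$. So the initial elements follow the run of $M$, and there is no model if $M$ rejects.

If $M$ accepts, number the steps of its run $1,\dots,n-1$. Let $f_q(u)$ be the first step $\ge u$ in state $q$. If the first increment of $c$ at or after $u$ is the $k$th one, let $g_c(u)$ be the $k$th decrement of $c$. Use the value $n$ wherever these do not exist. The result is a chain structure satisfying $\varphi_M$. ∎

## §3 A transfinite-injury construction

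Fix a chain structure, given by $n$ and $f_0,\dots,f_m$. We enumerate sets

$$T^1,\dots,T^n,\quad K,\quad Z,\quad E,\quad L^0,\dots,L^m.$$

Write $T=T^1$ and $A=(T,K)$. Let $\langle S^e\mid e<\alpha\rangle$ be the standard list of α-r.e. sets. An index $e$ *sees $y$* at stage $s$ if $S^e_s$ contains a triple $(y,w,r)$ with $r<s$ and $A_s\cap w=A_r\cap w$.

At each stage $b$ a *block*, also called $b$, is born. It lives until an earlier block acts, and it is *permanent* if this never happens. Its *indices* at stage $s$ are the $e<s$ with $\pi(e)<\pi(b)$.

A block holds a list $x_1<x_2<\cdots$ of at most $n$ *rungs*, initially empty. At a limit stage it holds the rungs that it has not discarded. From time to time it *posts* a complete list, which is then called a *ladder* owned by that block. A block *watches* its current rungs and the posting stages of its ladders.

At stage $s$, a living block $b$ may have the following options.

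1. **Note.** Some index $e$ of $b$ sees a watched $y$, and $b$ has not yet noted $(e,y)$. It notes all such pairs, and discards the rungs above the least such $y$.
2. **Extend.** It has fewer than $n$ rungs. It appends $s$ to its list.
3. **Claim.** For some index $e$ of $b$ and some $1\le i\le n$, it has not yet claimed for $(e,i)$, and $S^e_s$ contains the posting stage $t$ of a ladder $(x_1,\dots,x_n)$ owned by a later living block. Taking the least such $(e,i,t)$, it claims that ladder *at level $i$*. This puts $x_i$ into $K$, $t$ into $Z$, and $x_n$ into $E$. It also puts $x_{f_l(i)}$ into $L^l$ for each $l$ with $f_l(i)<n$. Block $b$ discards all its own rungs.
4. **Post.** Some index $e$ of $b$, for which it has not yet posted, sees its rung $x_n$. It posts $(x_1,\dots,x_n)$ for the least such $e$, puts $x_j$ into $T^j$ for each $j$, and empties its list.

The earliest living block with an option acts, taking its first option, and all later blocks die. Some block acts at every stage, since the newborn one can extend. This completes the construction.

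A ladder lives as long as its owner. A claim kills the owner, so each ladder is claimed at most once. When a ladder is under discussion, $x_1<\dots<x_n$ are its rungs and $t>x_n$ is its posting stage. *Almost every* ladder means every ladder posted beyond some bound.

We shall repeatedly use the following observation.

> **Freshness.** Suppose that $b$ acts at stage $s$. After that stage, and while $b$ lives, no ordinal below $s$ enters any of our sets, unless $b$ posts a ladder containing a rung that it kept at stage $s$.

Indeed, all later blocks die at $s$. Their replacements have only rungs above $s$, and these replacements own every ladder that $b$ or a later block can claim. In particular, nothing below $t$ is enumerated after $t$ while a ladder lives. Likewise, nothing below $s$ is enumerated after a permanent block makes a claim at $s$.

**Settling Lemma 3.1.** *Each block acts only boundedly often in α, and the permanent blocks are unbounded. All the sets constructed are regular. Each $e$ is an index of the owner of almost every ladder, from that owner's birth onward.*

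**Proof:** Fix a block $b$. By the choice of π, any α-r.e. set of indices of $b$, or of pairs of them, is α-finite. Admissibility therefore bounds the stages at which $b$ claims or posts. Each ladder of $b$ is determined by the index for which it was posted, so the stages at which $b$ makes notes about posting stages are also bounded.

After these bounds, the rung $x_1$, once present, is never discarded. The notes about $x_1$ are bounded for the same reason, and after them $x_2$ is never discarded. Repeating this $n$ times bounds all the actions of $b$.

Block $0$ is permanent. Suppose that the permanent blocks had supremum $\gamma<\alpha$. No block before γ could act at a stage $\ge\gamma$, so γ would be permanent. Let $s$ be the least stage strictly above all actions of γ. The blocks in $(\gamma,s)$ are dead by then, so $s$ is permanent, a contradiction.

If $b$ is permanent, nothing below $b$ is enumerated from stage $b$ on. This gives regularity.

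Finally, $\{b\mid\pi(b)\le\pi(e)\}$ is α-finite. Take a permanent block $b_0$ above this set and above $e$. Every ladder posted from stage $b_0$ on has an owner $\ge b_0$. ∎

A ladder is *$p$-good*, for a speed $p$, if $p(x_n)<t$ and the ladder lives through stage $p(t)$. This property is α-recursive, and it becomes stronger as $p$ increases. Our next lemma says that computations about a good ladder arrive in time to be preserved.

**Protection Lemma 3.2.** *For each certificate set $S$ there is a speed $p$ such that almost every $p$-good ladder has the following properties, where $x_{n+1}$ means $t$.*

1. *For each $j\le n$ there is $(x_j,w,r)\in S$ with $r<p(x_j)$, $r<x_{j+1}$ and $A_t\cap w=A_r\cap w$.*
2. *There is $(t,w,r)\in S$ with $r<p(t)$ such that $A$ does not change below $w$ from stage $r$ on, while the ladder lives.*

*Any larger speed also serves.*

**Proof:** Let $S=S^e$. Since $A$ is regular, $e$ sees each $y$ at all sufficiently large stages. Let $p(y)$ bound the first stage after $y$ at which it does so. Consider a $p$-good ladder whose owner $b$ has had $e$ as an index from birth.

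The first stage $s>x_j$ at which $e$ sees $x_j$ satisfies $s\le p(x_j)<t$. So $b$ notes $(e,x_j)$ at $s$, and hence $s<x_{j+1}$. Block $b$ does not post during $[s,t)$, since that would remove $x_j$ from its list. By freshness, $A$ does not change below $s$ in this interval. This proves statement 1.

Similarly, $b$ notes $(e,t)$ at a stage $\le p(t)$, and at that stage it discards all its rungs. Freshness gives statement 2. ∎

Call a set $X$ of ladders *large* if, for every speed $p$, unboundedly many $p$-good ladders belong to $X$.

**Supply Lemma 3.3.** *The set of all ladders is large. If $X$ is large and α-recursive, and $1\le i\le n$, then some ladder in $X$ is claimed at level $i$ by a permanent block.*

**Proof:** Given $p$, let $S^e=\{(y,0,r)\mid r>p(y)\}$, and take any permanent block $b$ having $e$ as an index. After its last action, $b$ has $n$ rungs, and eventually $e$ sees the last of them. Since $b$ does not act again, it must already have posted for $e$. That ladder has $p(x_n)<t$ and lives forever. As $b$ can be arbitrarily large, the first statement follows.

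For the second, let $S^e$ be the set of posting stages of ladders in $X$. Choose a speed $q$ such that each such $t$ belongs to $S^e_{q(t)}$. Let $b$ be permanent with index $e$, and take a $q$-good ladder in $X$ posted after the last action of $b$. Its owner is later than $b$ and is alive at stage $q(t)$. Since $b$ does not act then, it has already claimed for $(e,i)$. ∎

## §4 What an oracle can recognize

The set $Z$ tells whether a ladder is claimed, provided that one knows when the ladder was posted. Thus computing $K$, $E$ or $L^l$ with the help of $Z$ is a matter of recognizing posting stages. The next two lemmas make this precise, one in each direction. In both, $Y$ is one of the sets $K,E,L^l$.

**Recognition Lemma 4.1.** *Let $W$ be a tuple that includes $Z$, and let $p$ be a speed. Suppose that, for almost every ladder, if its rung $x$ enters $Y$, then either $t\le p(x)$ or $W$ changes below $p(x)$ at some stage $\ge t$. Then $Y\le_\alpha W$.*

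**Proof:** Given $y$, find a stage $s>p(y)$, beyond the exceptional ladders, by which $W$ has settled below $p(y)$. Every ladder that puts a rung below $y$ into $Y$ was posted before $s$. Once $Z$ has settled below $s$, therefore, $Y$ has settled below $y$. ∎

**Response Lemma 4.2.** *Suppose that $Y\le_\alpha W$ and that $W$ follows $A$. There is a speed $p$ such that, for almost every $p$-good ladder, if its rung $x$ enters $Y$ at stage $s$, then $W$ changes below $p(x)$ during $[t,p(s))$. Any larger speed also serves.*

**Proof:** Obtain a certificate set $S$ and a speed $q$ from Lemma 1.1(1). Let $S'$ witness that $W$ follows $A$. Apply the Protection Lemma, with $p\ge q$, to the certificate set

$$\{(y,w',r)\mid \text{for some }w,\ (y+1,w,r)\in S\text{ and }(w,w',r)\in S'\}.$$

For almost every $p$-good ladder and each of its rungs $x$, we obtain $(x+1,w,r)\in S$ with $w<r<p(x)<t$ and $W_t\cap w=W_r\cap w$. If $x$ enters $Y$ at $s$, then $W$ changes below $w$ during $[r,q(s))$. This change cannot occur before $t$. ∎

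We say that $W$ *$p$-catches* a ladder *at $j$* if $W$ changes below $p(x_j)$ during $[t,p(t))$. This is an α-recursive property of the ladder, preserved when $p$ or $j$ is increased.

Let $K^{-i}$ be the part of $K$ enumerated by claims at levels other than $i$. The sets $Z$ and $K^{-i}$ follow $K$, because they change below an ordinal only at stages when $K$ does. For the same reason, each $T^j$ follows $T$.

**Diagonal Lemma 4.3.** *Suppose that claims at level $i$ put $x_j$ into $Y$. Let $W$ follow $T$, and let $N\le_\alpha T$ and $N\le_\alpha K$. Assume that, for every speed $p$, unboundedly many $p$-good ladders are not $p$-caught at $j$ by $W$. Then $Y\not\le_\alpha(W,N,Z,K^{-i})$.*

**Proof:** By the Delay Lemma we may assume that $N$ follows both $T$ and $K$. Suppose that the reduction exists, and let $p_0$ be the speed given for it by the Response Lemma.

Let $S$ witness that $N$ follows $K$, and let $S'$ witness that $(W,N)$ follows $T$. Choose $p\ge p_0$ satisfying the Protection Lemma both for $S'$ and for $\{(y,w,r)\mid(p_0(y),w,r)\in S\}$. Let $X$ consist of the $p$-good ladders, beyond all the exceptions, that $W$ does not $p$-catch at $j$. Our assumption makes $X$ large, so some ladder in $X$ is claimed at level $i$ by a permanent block, at a stage $s>p(t)$.

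Put $y=p_0(x_j)$, so that $y<t$. We show that the oracle never changes below $y$ from stage $t$ on, contradicting the Response Lemma.

For $Z$ and $K^{-i}$, freshness covers the stages before and after $s$. At stage $s$ itself, $Z$ receives $t>y$ and $K^{-i}$ receives nothing.

Next consider the interval $[t,p(t))$. The set $W$ does not change below $y$ there, by the definition of $X$. For $N$, Lemma 3.2(1) gives $(y,w,r)\in S$ with $r<t$ and $K_t\cap w=K_r\cap w$. The set $K$ does not change below $t$ during $[t,p(t))$, so $N$ does not change below $y$ there either.

Finally, Lemma 3.2(2) gives $(t,w,r)\in S'$ with $r<p(t)$ such that $T$ does not change below $w$ during $[r,s)$. The claim at $s$ does not change $T$, and nothing below $s$ is enumerated afterwards. Hence $(W,N)$ never changes below $t$ from stage $r$ on. ∎

Now let $D$ be a tuple that follows $T$. A ladder is *$(D,p)$-good* if it is $p$-good and $D$ does not $p$-catch it at $n$. Call $D$ *ample* if there are unboundedly many $(D,p)$-good ladders for every speed $p$. The empty set is ample, by the Supply Lemma. Ampleness turns out to be expressible in the degrees.

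**Definability Lemma 4.4.** *The tuple $D$ is ample if and only if there is no α-r.e. set $N$, reducible to both $T$ and $K$, with $E\le_\alpha(D,N,Z)$.*

**Proof:** If $D$ is ample, apply the Diagonal Lemma with $Y=E$ and $j=n$.

Otherwise there is a speed $p$ such that $D$ $p$-catches almost every $p$-good ladder at $n$. Let $N$ be the part of $K$ enumerated by claims made at a stage $\le p(t)$, where $t$ is the posting stage of the ladder claimed. Clearly $N\le_\alpha K$. If $T$ has settled below $y$ by stage $s$, then every ladder with $x_1<y$ was posted before $s$, so $N$ has settled below $y$ by $p(s)+1$. Thus $N\le_\alpha T$.

Consider a claimed ladder, beyond the exceptions, with $p(x_n)<t$. If it is claimed by stage $p(t)$, then one of its rungs enters $N$. If not, it is $p$-good, and $D$ $p$-catches it at $n$. The Recognition Lemma gives $E\le_\alpha(D,N,Z)$. ∎

For an α-recursive set $X$ of ladders, let $O^X$ be the set that receives $x_1$ at stage $t$ for each ladder *outside* $X$. Put $D{\restriction}X=(D,O^X)$, a tuple that again follows $T$. By freshness, $O^X$ $p$-catches a $p$-good ladder at $n$ exactly when that ladder is outside $X$. Hence:

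> The $(D{\restriction}X,p)$-good ladders are precisely the $(D,p)$-good ladders in $X$.

We can now attach numbers to oracles. Let $U$ follow $T$. An ample tuple $D$ *gives $U$ the value $u$*, where $1\le u\le n$, if the following hold.

- **(V1)** If $u<n$, there is a speed $p$ such that $U$ $p$-catches almost every $(D,p)$-good ladder at $u$.
- **(V2)** If $u>1$, then for every speed $p$ there is a speed $q$ such that $U$ $p$-catches only boundedly many $(D,q)$-good ladders at $u-1$.

Both clauses persist when $D$ is extended to a longer ample tuple.

**Decision Lemma 4.5.** *If $U$ follows $T$, then every ample tuple has an ample extension that gives $U$ a value. Every ample tuple gives $T^j$ the value $j$.*

**Proof:** Take the least $u$ for which some ample extension $D$ satisfies (V1). Such a $u$ exists because (V1) is vacuous for $u=n$. Suppose that (V2) fails for $p$, and let $X$ be the set of ladders that $U$ $p$-catches at $u-1$. Then $D{\restriction}X$ is ample and satisfies (V1) for $u-1$, a contradiction.

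The set $T^j$ catches every ladder at $j$, with any speed, so (V1) holds. Suppose that $j>1$ and that $p$ is given. Applying the Protection Lemma to $\{(y,0,r)\mid r>p(y)\}$, we find $q\ge p$ such that almost every $q$-good ladder has $p(x_{j-1})<x_j$. By freshness, $T^j$ does not $p$-catch such a ladder at $j-1$. ∎

We come to the central lemma, which recovers the relations of the chain structure.

**Relation Lemma 4.6.** *Suppose that $D$ gives $U$ and $V$ the values $u$ and $v$, and that $T^n\le_\alpha V$. Then $v\le f_l(u)$ if and only if the following holds:*

> $(*)$ *Whenever $C\le_\alpha A$ is α-r.e., $D_1\ge_\alpha D$ is ample, and $K\le_\alpha(U,Z,C,D_1)$, there is an ample $D_2\ge_\alpha D_1$ with $L^l\le_\alpha(V,Z,C,D_2)$.*

**Proof:** By Lemma 4.4, ampleness depends only on degree. So we may always take $D_1$ to extend $D$, and $D_2$ to extend $D_1$, as tuples. Write $f=f_l$.

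Suppose first that $v>f(u)$, and put $j=f(u)$. Then $u\le j<v\le n$. Take $p$ as in (V1) for $U$, and let $X$ be the set of ladders that $U$ $p$-catches at $u$. Then $D_1=D{\restriction}X$ is ample. Let $C=K^{-u}$.

When a ladder is claimed at a level other than $u$, the rung that enters $K$ also enters $C$. When it is claimed at level $u$, either $U$ $p$-catches it at $u$, or $O^X$ received its first rung. The Recognition Lemma gives $K\le_\alpha(U,Z,C,D_1)$.

Let $D_2$ be any ample extension of $D_1$. For every speed $p'$, clause (V2) for $V$ yields unboundedly many $p'$-good ladders that $(V,D_2)$ does not $p'$-catch at $j$. Claims at level $u$ put $x_j$ into $L^l$. So the Diagonal Lemma, with $N=\emptyset$, gives $L^l\not\le_\alpha(V,Z,C,D_2)$. Thus $(*)$ fails.

Suppose now that $v\le f(u)$, and let $C$ and $D_1$ be as in $(*)$. We may assume that $C$ follows $A$. Choose a speed $p$ large enough for all three of the following:

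- the Response Lemma for $K\le_\alpha(U,Z,C,D_1)$;
- the Protection Lemma for a certificate set $S$ witnessing that $U$ follows $T$;
- clause (V1) for $V$.

Let $X$ consist of the $p$-good ladders, beyond all the exceptions, which $U$ does not $p$-catch at $u-1$ (if $u>1$) and which $V$ does $p$-catch at $v$ (if $v<n$). For sufficiently large $q$, almost every $(D_1,q)$-good ladder lies in $X$. So $D_2=D_1{\restriction}X$ is ample.

Since $T^n\le_\alpha V$, the Recognition Lemma reduces our task to the following assertion.

> If a ladder σ is claimed at a level $i$ with $f(i)<n$, then $(V,T^n,Z,C,D_2)$ changes below $p(x_{f(i)})$ at some stage $\ge t$.

If $\sigma\notin X$, then $O^X$ supplies the change. If $\sigma\in X$ and $i\ge u$, then $v\le f(u)\le f(i)<n$, and $V$ supplies it. So assume that $\sigma\in X$ and $i<u$. Let $s$ be the stage of the claim, and let $b$ be the owner of σ, which dies at $s$.

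By the Response Lemma, $(U,Z,C,D_1)$ changes below $p(x_i)$ at some stage $s'\in[t,p(s))$. As $i\le f(i)$, we are done unless it is $U$ that changes. In that case $s'\ge p(t)$, because $U$ does not $p$-catch σ at $u-1$.

By Lemma 3.2(2), there is $(t,w,r)\in S$ with $r<p(t)$ such that $T$ does not change below $w$ during $[r,s)$. Nor does $T$ change at $s$. But $U$ changes below $t$ at $s'$, and $U$ follows $T$. Therefore some ladder $\sigma^*$, with rungs $x_1^*,\dots,x_n^*$, is posted at a stage $t^*$ such that

$$s<t^*\le s'<p(s)\qquad\text{and}\qquad x_1^*<w<s.$$

The owner of $\sigma^*$ was born before stage $s$ and survived it, so it is earlier than $b$. It did not act during $[b,s)$, since $b$ lived, and no rung was appointed at $s$. Each rung of $\sigma^*$ is consequently either less than $b$ or greater than $s$. In particular, $x_1^*<b\le x_1$.

There are two cases.

- If $x_n^*<b$, then $T^n$ changes below $x_1$ at $t^*$.
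- If $x_n^*>s$, then $t^*<p(s)\le p(x_n^*)$, so $\sigma^*$ is not $p$-good. It therefore lies outside $X$, and $O^X$ changes below $x_1$ at $t^*$.

Either case proves the assertion. ∎

## §5 Forcing in the degrees

Consider any upper semilattice, with parameters $\mathbf t,\mathbf k,\mathbf z,\mathbf e,\mathbf h,\mathbf l_0,\dots,\mathbf l_m$ such that $\mathbf h\le\mathbf t$. We make the following first-order definitions.

An *individual* is an element $\mathbf u$ with $\mathbf h\le\mathbf u\le\mathbf t$.

A *condition* is an element $\mathbf d\le\mathbf t$ for which no $\mathbf n\le\mathbf t,\mathbf k$ satisfies $\mathbf e\le\mathbf d\vee\mathbf n\vee\mathbf z$. Larger conditions are stronger.

The formula $\rho_l(\mathbf d,\mathbf u,\mathbf v)$ says that for every $\mathbf c\le\mathbf t\vee\mathbf k$ and every condition $\mathbf d_1\ge\mathbf d$ with $\mathbf k\le\mathbf u\vee\mathbf z\vee\mathbf c\vee\mathbf d_1$, there is a condition $\mathbf d_2\ge\mathbf d_1$ with $\mathbf l_l\le\mathbf v\vee\mathbf z\vee\mathbf c\vee\mathbf d_2$.

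Define forcing, for formulas without equality in $R_0,\dots,R_m$, as follows.

- $\mathbf d\Vdash R_l(\mathbf u,\mathbf v)$ if every condition $\mathbf d'\ge\mathbf d$ has a strengthening $\mathbf d''$ with $\rho_l(\mathbf d'',\mathbf u,\mathbf v)$.
- $\mathbf d\Vdash\varphi\wedge\chi$ if $\mathbf d$ forces both.
- $\mathbf d\Vdash\neg\varphi$ if no condition $\mathbf d'\ge\mathbf d$ forces φ.
- $\mathbf d\Vdash\forall x\,\varphi(x)$ if $\mathbf d\Vdash\varphi(\mathbf u)$ for every individual $\mathbf u$.

Whatever the parameters, the conditions forcing a given statement form a regular open set, and these clauses define a Boolean-valued structure. Thus a statement forced densely above $\mathbf d$ is forced by $\mathbf d$, and no condition forces a sentence that has no model.

Return now to $\mathcal R_\alpha$ and the construction of §3. Take the parameters to be the degrees of $T,K,Z,E,T^n,L^0,\dots,L^m$, in that order. By the Delay and Definability Lemmas, the conditions are exactly the degrees of ample tuples. Say that a condition *gives* values to finitely many individuals if some ample tuple of its degree gives those values to representatives that follow $T$. Every stronger condition then gives the same values.

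**Truth Lemma 5.1.** *If $\mathbf d$ gives the values $u_1,\dots,u_k$ to $\mathbf u_1,\dots,\mathbf u_k$, then $\mathbf d\Vdash\varphi(\mathbf u_1,\dots,\mathbf u_k)$ if and only if $\varphi(u_1,\dots,u_k)$ holds in the chain structure.*

**Proof:** We argue by induction on φ. For atomic formulas, apply the Relation Lemma to $\mathbf d$ and to each of its strengthenings. Conjunction and negation are immediate, since values persist.

If $\mathbf d$ forces $\forall x\,\varphi$, substitute the degree of $T^j$, which is an individual with value $j$. By induction, φ holds of each $j\le n$.

Conversely, suppose that φ holds of each $j\le n$, and let $\mathbf u$ be an individual. By the Decision Lemma, the conditions that also give $\mathbf u$ a value are dense above $\mathbf d$. By induction they all force $\varphi(\mathbf u)$, and hence so does $\mathbf d$. ∎

We can now prove the theorem.

**Proof of the Main Theorem:** Let $\psi_M$ say that $\le$ is an upper semilattice, and that there are parameters as above for which some condition forces the sentence $\varphi_M$ of Lemma 2.1. This is a first-order sentence, obtained effectively from $M$ and independent of α.

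If $M$ rejects, then $\varphi_M$ has no model. No condition in any upper semilattice can force it, so $\psi_M$ has no model.

If $M$ accepts, choose a chain structure satisfying $\varphi_M$, and carry out the construction of §3 for it in $L_\alpha$. The degree $\mathbf 0$ is a condition, and by the Truth Lemma it forces $\varphi_M$. So $\psi_M$ holds in $\mathcal R_\alpha$.

Finally, let Θ be a subset of the theory of $\mathcal R_\alpha$ that contains the logically valid sentences. The set $\{M\mid\neg\psi_M\in\Theta\}$ contains every rejecting machine and no accepting one. Hence Θ is not recursive. ∎

When $\alpha=\omega$, each block acts only finitely often, so the argument is also a finite-injury proof of the Harrington–Shelah theorem.

The proof codes only finite structures, and it spends quantifiers freely. Is true arithmetic reducible to the theory of $\mathcal R_\alpha$ for every α? And how many alternations of quantifiers are needed for undecidability to hold for all α at once?
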